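# Computing a shortest Dubins path through a sequence of points is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding a shortest path of curvature at most one that visits given points of the plane in a given order. For two points it was solved by Dubins in 1957. For longer sequences, approximation algorithms and numerical methods are known, but the complexity has remained open. The existing hardness proofs for paths of bounded curvature need either obstacles or the freedom to choose the order of the points. We show that the problem is NP-hard with neither. This holds even if all points lie in a disk of constant radius and consecutive points are at least a constant distance apart. Unless P = NP, there is also no $(1+\varepsilon)$-approximation whose running time is polynomial in the input size and $\log(1/\varepsilon)$.

## 1 Introduction

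A fixed-wing aircraft, or a car that only drives forwards, cannot turn on the spot. The standard model for such a vehicle is a path whose curvature is at most one. Often the vehicle has to pass a list of waypoints in a prescribed order, for example to photograph a series of sites. Finding a shortest route of this kind is known as the *multipoint Markov–Dubins problem*. It is also the subproblem that remains of the Dubins traveling salesman problem once an order has been chosen.

If the heading at every waypoint is known, a theorem of Dubins [3] gives each leg of the route in closed form. It remains to choose one angle per waypoint, and each angle interacts only with its two neighbors. Dynamic programming over sampled angles therefore works well in practice. We show that computing the optimum is nevertheless hard.

**Related work.** Lee et al. [11] gave a $5.03$-approximation, which was improved by Kim and Cheong [8]. Rathinam and Khargonekar [12] obtained the factor $1+\pi/3+\varepsilon$ when consecutive points are at distance at least $2$. For distance at least $4$, Goaoc, Kim and Lazard [5] reduced the problem to a family of convex programs, which can be exponentially large. Kaya [7] derived optimality conditions for arbitrary points, and Frego et al. [4] gave a numerical method based on dynamic programming. To our knowledge, no hardness result was known.

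Two related problems are known to be NP-hard. Reif and Wang [13] proved this for shortest paths of bounded curvature among polygonal obstacles; see also Kirkpatrick, Kostitsyna and Polishchuk [9]. Le Ny, Feron and Frazzoli [10] proved it for the Dubins traveling salesman problem, where the order is free.

Encoding binary choices in one real parameter of a path goes back to Canny and Reif [2]. We use the scheme that Buchin, Driemel and Speckmann [1] applied to the shortcut Fréchet distance. There, a chain of gadgets carries a partial sum as a displacement, each gadget offers two routes that shift the displacement differently, and scaling absorbs the errors. Our contribution is to realize such gadgets with waypoints alone.

**Results and Organization.** We prove that computing the length of a shortest path of bounded curvature through a sequence of points is weakly NP-hard. Section 2 describes a reduction from PARTITION, and Section 3 proves it correct. The reduction uses a linear number of points, so it also gives an exponential lower bound under the Exponential Time Hypothesis. Section 4 discusses the limits of the construction.

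**Definitions.** A *path* is a unit-speed $C^1$ curve in the plane whose *heading*, the angle of its tangent, is $1$-Lipschitz. It *visits* $p_1,\dots,p_N$ if it passes through these points in this order. The part between the visits of two consecutive points is a *hop*, and the segment between these points is the *chord* of the hop. The *excess* of a hop is its length minus the length of its chord. The excess of several hops is the sum of their excesses. The headings at $p_1$ and $p_N$ are free, but we also cover the variant where they are prescribed. A shortest path exists by the Arzelà–Ascoli theorem.

Write L and R for left and right arcs of radius one and length less than $2\pi$, write C for either, and write S for a straight segment. Pieces may have length zero. *Dubins' theorem* [3] states that between two points with prescribed headings, some shortest path has type CSC, or has type LRL or RLR with a middle arc of length at least $\pi$. We always take shortest paths whose hops have these types.

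## 2 NP-hardness reduction

We explain the mechanism in Section 2.1 and define the instance in Section 2.2.

### 2.1 General idea

Two consecutive waypoints at a small distance $\eta$ form a *lever*. A path that does not spend a full loop between them must pass both with a heading close to the direction of their chord. If the neighboring hops both profit from turning the heading the same way, the best path crosses the lever with two opposite arcs. One degree of freedom remains, namely the point where the arcs meet. Moving this point raises the heading at one end and lowers it at the other, so a lever passes a small displacement on to the next hop.

The binary choice is a U-turn. The path drives out to a distant waypoint and back, and it can turn left or right there. We want this choice to add or subtract a prescribed amount from the displacement, and to have no other effect. The second requirement is the difficult one. A displacement shrinks by a constant factor in every gadget, so the partial sums are represented at an exponentially small scale. Any constant difference in how the two routes react to a displacement would drown them.

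We therefore place a special hop, the *coupler*, on both sides of the U-turn. Its shortest path has type LRL, and two mixed derivatives of its length vanish. With couplers, the lengths of the two routes agree up to second order as functions of the headings at the ends of the gadget, although the gadget still transmits displacements. Tiny changes of three angles then write an input number into the gadget.

### 2.2 Reduction

**Input.** An instance of PARTITION consists of positive integers $m_1,\dots,m_n$ with sum $M$. The question is whether $\sum_j x_jm_j=0$ for some $x\in\{-1,1\}^n$. We assume $n\ge2$.

**Global layout.** The point sequence consists of *blocks* of three kinds: end hops, couplers and switches. The last point of a block and the first point of the next are at distance $\eta$ and form a lever.

A block has a *nominal heading* at each end that touches a lever. The *deviation* of a path at this end is its heading minus the nominal heading. The *offset* at this end is the direction of the lever's chord minus the nominal heading. Blocks are placed by rotation and translation, so the offsets determine the instance up to a rigid motion.

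A block may be *reversed*, which reverses the order of its points and adds $\pi$ to all headings. Reversal preserves lengths, deviations, and headings measured relative to chords.

**Global variables.** We use a large integer $D$ and, depending on $D$, a small rational $\eta>0$. Both are absolute constants, as are two angles $\omega_0,\nu=O(\eta)$ given by Lemma 6. A scaling factor $\alpha>0$ depends on the input and is fixed in Lemma 7.

**Levers.** Let $I=[1/10,9/10]$. For $s\in I$, consider the short LR path across a lever whose first arc makes up the fraction $s$ of its length. We call $s$ its *parameter* and denote its length by $\ell(s)$. We denote its first and last heading, relative to the chord, by $\eta h(s)$ and $\eta k(s)$. Its mirror image has type RL and headings $-\eta h(s)$ and $-\eta k(s)$.

**End hops.** An end hop consists of two points at distance $D$. Its nominal heading at the second point is $\pi/2$ relative to the chord. In the variant with prescribed end headings, we prescribe $\pi/2$ at the first point as well.

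**Switches.** A switch consists of three points. Its two chords have length $D$ and directions $0$ and $\pi+\beta$, for a small angle $\beta$. The nominal heading at either end is $-\pi/2$ relative to the chord at that end.

**Couplers.** Let
$$a=\arctan(5\sqrt7)\approx85.68^\circ,\qquad b=-\arctan(\sqrt7/5)\approx-27.89^\circ .$$
A coupler consists of the *inner point* $(\sin a,-\cos a)$ with nominal heading $a$, followed by the *outer point* $(\sqrt{14}+\sin b,-\cos b)$ with nominal heading $b$.

**Choice gadgets $(g_1,\dots,g_n)$.** Gadget $g_j$ consists of a reversed coupler, a switch with angle $\beta_j$, and a coupler. The two levers between these blocks are its *inner levers*. Their offsets are $0$ at the switch, $\omega_j$ at the first coupler and $\omega'_j$ at the second coupler.

**Links.** The full sequence consists of an end hop, the gadgets $g_1,\dots,g_n$, and a reversed end hop. It has $N=7n+4$ points. The $n+1$ levers between these parts are the *links*, numbered $0,\dots,n$. Link $j$ has offset $\nu-\eta h(t_j^*)$ at its start and $\nu-\eta k(t_j^*)$ at its end, for some $t_j^*\in I$. Thus the LR path with parameter $t_j^*$ meets both neighbors with deviation $\nu$. The values of $\omega_j,\omega'_j,\beta_j$ and $t_j^*$ are given in Section 3.2.

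**Encoding of a partition.** A path has *sign* $+1$ in a switch if its heading at the middle point lies in $(0,\pi)$ relative to the first chord. Otherwise it has sign $-1$. Its sign in $g_j$ encodes $x_j$.

## 3 Correctness of the reduction

We call a path *tight* if it crosses every link by an LR path and every inner lever by an RL path, with all parameters in $I$. We first determine the lengths of the building blocks (Lemmas 2–5). We then balance the two routes through a gadget (Lemma 6) and prove the reduction correct for tight paths (Lemma 7). Lemmas 8 and 9 show that a shortest path is tight, and Lemma 10 makes the coordinates rational.

**Excess.** Let $e(\theta)=|\theta-\sin\theta|$. This function is $C^2$ with $|e''|\le1$. Its derivative is $y(\theta)=\operatorname{sgn}(\theta)(1-\cos\theta)$. We use three standard facts.

**Observation 1.** *Consider a hop with chord length $d>0$, and measure headings relative to the chord.*

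*(a) If $d<2$, its length is at most $2\arcsin(d/2)$ or at least $2\pi-2\arcsin(d/2)$.*

*(b) If its end headings make angles at least $\varphi,\varphi'\in[0,\pi]$ with the chord, and its length is at least $\varphi+\varphi'$, then its excess is at least $e(\varphi)+e(\varphi')$.*

*(c) Suppose it has type CSC, and its heading moves continuously from $\theta$ to $\psi$ on the first arc and from $\psi$ to $\theta'$ on the last. Then its length is*
$$d\cos\psi+e(\theta-\psi)+e(\theta'-\psi), \tag{1}$$
*and the partial derivative of (1) with respect to $\psi$ is zero.*

*Proof.* For (a), project a path of length $l\le2\pi$ onto its tangent at the midpoint. This gives $d\ge2\sin(l/2)$.

For (b), the excess is the integral of $1-\cos\theta$ along the hop. At arc length $\tau$ from the start, the angle with the chord is at least $\varphi-\tau$, and likewise at the other end.

For (c), decompose the chord along and across the direction $\psi$. The first component gives (1). The second gives $-d\sin\psi=y(\theta-\psi)+y(\theta'-\psi)$. ∎

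### 3.1 Lengths of the building blocks

Let $f(\theta,\theta')$ be the length of a shortest hop with chord length $D$ and end headings $\theta,\theta'$ relative to the chord.

**Lemma 2.** *For large $D$ and $|\theta|,|\theta'|\le3\pi/4$,*
$$f(\theta,\theta')=\max_{|\psi|\le1/2}\big[D\cos\psi+e(\theta-\psi)+e(\theta'-\psi)\big]. \tag{2}$$
*If also $|\theta|,|\theta'|\ge\pi/4$, then*
$$f(\theta,\theta')=D+e(\theta)+e(\theta')+\frac{(y(\theta)+y(\theta'))^2}{2D}+O(D^{-2}), \tag{3}$$
*where the remainder is $D^{-2}$ times an analytic function of $(\theta,\theta',1/D)$.*

*Proof.* The bracket in (2) is strictly concave in $\psi$. Its maximizer satisfies $\psi=O(1/D)$ and
$$\sin\psi+\big(y(\theta-\psi)+y(\theta'-\psi)\big)/D=0 .$$
By the decomposition in Observation 1(c), it defines a CSC path with arcs $|\theta-\psi|$ and $|\theta'-\psi|$, whose length is the maximum in (2).

No CCC path exists for $D>6$. Every other CSC path also has segment direction $O(1/D)$, so it turns the long way round at one or both ends. Such an arc has length at least $5\pi/4-O(1/D)$ instead of at most $3\pi/4+O(1/D)$. By (1), that path is longer. This proves (2).

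Away from $\theta=0$ and $\theta'=0$, the implicit function theorem makes $\psi$ analytic in $(\theta,\theta',1/D)$, with $\psi=-(y(\theta)+y(\theta'))/D+O(D^{-2})$. Substituting gives (3). ∎

Let $E(w)$ be the shortest length of an end hop with deviation $w$. Let $U_x(v,v';\beta)$ be the shortest length through a switch with deviations $v,v'$ and sign $x$. We abbreviate the signs in subscripts by $+$ and $-$.

**Lemma 3.** *For large $D$, the functions $E$ and $U_x$ are analytic near the origin. At the origin, the end hop has excess less than $1.2$, the switch has excess less than $2.3$, and*
$$E'=1+O(D^{-1}),\qquad \partial_\beta U_x=x+O(D^{-1}),$$
$$\partial_vU_x=-1-\frac{1-x}{D}+O(D^{-2}),\qquad \partial_v\partial_{v'}U_x=-\frac1{2D^2}+O(D^{-3}).$$
*Moreover, $U_-(v,v';0)=U_+(v',v;0)$.*

*Proof.* With a prescribed first heading, $E(w)=f(\pi/2,\pi/2+w)$ and (3) applies. With a free first heading $\theta$, Observation 1(b) excludes $|\theta|>3\pi/4$. Dropping the term $e(\theta-\psi)$ from (2) then shows
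$$E(w)\ge\max_{|\psi|\le1/2}\big[D\cos\psi+e(\pi/2+w-\psi)\big].$$
Equality holds, as we may take $\theta$ to be the maximizer. The claims on $E$ follow in both variants.

For the switch, let $\theta$ be the heading at the middle point. At $v=v'=\beta=0$, Observation 1(b) bounds the excess from below by $2\pi-2-2|\sin\theta|$. By (3), the choice $\theta=x\pi/2$ gives excess $2\pi-4+O(1/D)$. So for small $v,v',\beta$, the best heading of sign $x$ is $x\pi/2+\xi$ with $|\xi|\le1/2$. Hence $U_x$ is the minimum over such $\xi$ of
$$F=f\big(v-\tfrac\pi2,\ \xi+x\tfrac\pi2\big)+f\big(\xi-\beta-x\tfrac\pi2,\ v'-\tfrac\pi2\big).$$
By (3),
$$F=2D+e(v-\tfrac\pi2)+e(v'-\tfrac\pi2)+\pi+x\beta-\cos\xi-\cos(\xi-\beta)+O(1/D),$$
and this expansion may be differentiated. The minimizer $\xi$ is therefore unique and nondegenerate, and it is $O(1/D)$ at the origin. This gives analyticity, the excess and $\partial_\beta U_x$.

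The $1/D$ term of (3) gives $F_v=-1+(x-1)/D+O(D^{-2})$. It also shows that $F_{v\xi}$ and $F_{\xi v'}$ are $1/D+O(D^{-2})$. Now use $\partial_vU_x=F_v$ and $\partial_v\partial_{v'}U_x=-F_{v\xi}F_{\xi v'}/F_{\xi\xi}$.

Finally, a switch with $\beta=0$ is its own reverse, and reversing a path flips its sign. ∎

We fix $D$ so large that, at the origin, $E'$ and $-\partial_vU_\pm$ lie in $[0.9,1.1]$, and
$$\partial_vU_+\ne\partial_vU_-,\qquad \partial_\beta U_+\ne\partial_\beta U_-,\qquad \partial_v\partial_{v'}U_\pm\ne0. \tag{4}$$

Let $K(u,w)$ be the shortest length of a coupler with deviation $u$ at the inner point and $w$ at the outer point.

**Lemma 4.** *The function $K$ is analytic near the origin. At the origin the excess is less than $3.35$, the inner heading makes an angle larger than $\pi/2$ with the chord, and*
$$K_u=-1-\tfrac1{\sqrt{22}},\quad K_w=\tfrac72,\quad K_{uw}=K_{uww}=0,\quad K_{uuw}\ne0,\quad K_{uwww}\ne0 .$$

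*Proof.* At a point $p$ with heading $\theta$, the left and right turning circles have centers $p\pm(-\sin\theta,\cos\theta)$. For $u=w=0$, the left centers are $(0,0)$ and $(\sqrt{14},0)$. The right centers are approximately $(1.994,-0.151)$ and $(2.806,-1.768)$. The type RSL does not exist, since its two centers are at distance about $1.754<2$. The other five candidates are as follows, with rounded values.

| type | first arc | middle piece | last arc | length |
|---|---|---|---|---|
| LRL | $25.0^\circ$ | $221.4^\circ$ | $82.8^\circ$ | $5.747$ |
| LSR | $279.2^\circ$ | $2.65$ | $32.8^\circ$ | $>8$ |
| RSR | $149.0^\circ$ | $1.81$ | $324.5^\circ$ | $>10$ |
| RLR | $302.1^\circ$ | $306.2^\circ$ | $117.7^\circ$ | $>12$ |
| LSL | $274.3^\circ$ | $3.74$ | $332.1^\circ$ | $>14$ |

No piece is degenerate, so these lengths vary continuously, and LRL stays shortest near the origin. The chord is approximately $(2.277,-0.809)$, of length $2.416$. This gives the claims on the excess and the inner heading.

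For general $u,w$, let $d$ be the distance between the left centers, and let $\gamma=\arcsin(d/4)$. Let $A$ and $B$ be the two end headings, measured relative to the direction from the first left center to the second. In this frame the LRL path changes arcs at the headings $\pi-\gamma$ and $\pi+\gamma$. Its arcs are $\pi-\gamma-A$, $2\pi-2\gamma$ and $\pi-\gamma+B$, so
$$K=4\pi+(b+w)-(a+u)-4\gamma .$$
Differentiating the two centers gives
$$d_u=\cos A,\qquad A_u=1-\frac{\sin A}d,\qquad B_u=-\frac{\sin A}d,$$
$$d_w=-\cos B,\qquad A_w=\frac{\sin B}d,\qquad B_w=1+\frac{\sin B}d .$$
Hence $K_u=-1-\cos A/\cos\gamma$ and $K_w=1+\cos B/\cos\gamma$, and
$$K_{uw}=\frac{\cos A\cos B}{d\cos\gamma}\,J,\qquad\text{where}\quad J=\tan A\tan B+\frac{d^2}{16-d^2}.$$
At the origin, $\cos A=1/\sqrt{176}$, $\cos B=5/\sqrt{32}$ and $\cos\gamma=1/\sqrt8$. This gives $K_u$ and $K_w$. The rules above also give the following exact values at the origin.

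| | value | $\partial_w$ | $\partial_w^2$ |
|---|---|---|---|
| $A$ | $a$ | $-1/8$ | $15/(32\sqrt7)$ |
| $B$ | $b$ | $7/8$ | $15/(32\sqrt7)$ |
| $\tan A$ | $5\sqrt7$ | $-22$ | $275/\sqrt7$ |
| $\tan B$ | $-\sqrt7/5$ | $28/25$ | $-268/(125\sqrt7)$ |
| $d^2$ | $14$ | $-5\sqrt7/2$ | $-3/2$ |
| $\tan A\tan B$ | $-7$ | $10\sqrt7$ | $-115$ |
| $d^2/(16-d^2)$ | $7$ | $-10\sqrt7$ | $169$ |

Adding the last two rows gives $J=J_w=0$ and $J_{ww}=54$. In the same way, $J_u=\sqrt7\,(160/\sqrt{352}-176/5)\ne0$. The factor in front of $J$ is nonzero, so the remaining claims follow. ∎

From now on, the constants in bounds such as $O(\eta)$ depend on neither $\eta$ nor $n$.

**Lemma 5.** *The functions $\ell,h,k$ are analytic in $(s,\eta)$ for $s\in I$ and $\eta$ in a neighborhood of $0$, and*
$$\ell=\eta+O(\eta^3),\qquad h=(1-s)^2-\tfrac12+O(\eta),\qquad k=s^2-\tfrac12+O(\eta).$$

*Proof.* Consider an LR path of length $\ell$ with parameter $s$ that starts with heading $0$. As a complex number, its chord is $\ell Z$, where
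$$Z=\int_0^1\exp\big(i\ell(s-|\tau-s|)\big)\,d\tau=1+i\ell\big(\tfrac12-(1-s)^2\big)+O(\ell^2).$$
Solve $\ell|Z|=\eta$ by the implicit function theorem. The end headings relative to the chord are $-\arg Z$ and $\ell(2s-1)-\arg Z$. ∎

In particular, let $P,T\in[1/2,4]$ and let $\eta$ be small. Then $\ell+\eta(Ph+Tk)$ is strictly convex on $I$, and its minimizer $P/(P+T)+O(\eta)$ lies in the interior of $I$. Also, $h'$ and $k'$ do not vanish on $I$.

### 3.2 Correctness for tight paths

Consider a gadget with angles $\omega,\omega',\beta$, and a tight path with sign $x$ that enters and leaves it with deviations $w$ and $w'$. Let $s$ and $s'$ be the parameters of the inner levers, both measured from the coupler. The shortest such path has length
$$\Gamma_x=K(\omega-\eta h(s),w)+\ell(s)+U_x(-\eta k(s),-\eta k(s');\beta)+\ell(s')+K(\omega'-\eta h(s'),w').$$
We define
$$G_x(w,w')=\min_{s,s'\in I}\Gamma_x,\qquad \bar G=\tfrac12(G_++G_-),\qquad \Delta=\tfrac12(G_+-G_-),$$
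so that $G_x=\bar G+x\Delta$.

**Lemma 6.** *The functions $G_x$ are analytic in $(w,w',\omega,\omega',\beta,\eta)$ near the origin. For every small $\eta>0$ there are $\omega_0,\nu=O(\eta)$ such that the following holds at $(\omega,\omega',\beta)=(\omega_0,\omega_0,0)$ and $w=w'=\nu$.*

*(i) $\Delta$ and all its first and second derivatives in $w,w'$ are zero.*

*(ii) The map $(\omega,\omega',\beta)\mapsto(\Delta_w,\Delta_{w'},\Delta)$ has an invertible Jacobian.*

*(iii) $\partial_w\partial_{w'}G_x\ne0$.*

*Proof.* At $\eta=0$, the function $\Gamma_x$ does not depend on $s,s'$. So $\Gamma_x$ has the same minimizers as the analytic function $(\Gamma_x-\Gamma_x|_{\eta=0})/\eta$. At $\eta=0$, this function equals
$$2+Ph(s)+T_xk(s)+P'h(s')+T'_xk(s').$$
Here $P=-K_u(\omega,w)$ and $T_x=-\partial_vU_x(0,0;\beta)$, and $P',T'_x$ are defined likewise at the second lever. This is a strictly convex quadratic with an interior minimum. Hence the minimizers $s_x,s'_x$ are analytic in all variables, including $\eta$ near $0$, and so is $G_x$. At $\eta=0$ we have $s_x=P/(P+T_x)$. By (4), $s_+\ne s_-$ near the origin.

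Since $\Gamma_x$ is stationary in $s,s'$ at the minimum,
$$\partial_wG_x=K_w(u_x,w),\qquad\text{where}\quad u_x=\omega-\eta h(s_x). \tag{5}$$
Thus $\Phi=\Delta_w/\eta$ extends analytically to $\eta=0$. There it equals
$$\Phi=c\,K_{uw}(\omega,w),\qquad\text{where}\quad c=\tfrac12\big(h(s_-)-h(s_+)\big)\ne0, \tag{6}$$
and $c$ depends only on $\omega,w,\beta$. In the same way, $\Delta_{w'}/\eta$ equals $c'K_{uw}(\omega',w')$ at $\eta=0$, with $c'\ne0$.

(i) Consider the equations $\Phi=0$ and $\Phi_w=0$, evaluated at $\omega'=\omega$, $\beta=0$ and $w=w'=\nu$, in the unknowns $(\omega,\nu)$. For $\eta=0$ they hold at $(0,0)$, by (6) and Lemma 4. Their Jacobian at this point is
$$\begin{pmatrix}cK_{uuw}&0\\ *&cK_{uwww}\end{pmatrix},$$
which is invertible. The implicit function theorem gives a solution $\omega_0,\nu=O(\eta)$ for every small $\eta$. At this solution, $\Delta_w=\Delta_{ww}=0$.

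For $\omega=\omega'$ and $\beta=0$, the symmetry in Lemma 3 gives $\Delta(w,w')=-\Delta(w',w)$. Hence $\Delta$, $\Delta_{ww'}$, $\Delta_{w'}$ and $\Delta_{w'w'}$ vanish at $(\nu,\nu)$ as well.

(ii) At $\eta=0$ we have $\Delta=\frac12(U_+-U_-)(0,0;\beta)$. So at the origin, the Jacobian of $(\Delta_w/\eta,\Delta_{w'}/\eta,\Delta)$ is diagonal. Its entries $cK_{uuw}$, $c'K_{uuw}$ and $\frac12\partial_\beta(U_+-U_-)$ are nonzero. It stays invertible for small $\eta$.

(iii) Write $\Gamma=\Gamma_x$. The derivatives $\Gamma_{ww'}$, $\Gamma_{ws'}$ and $\Gamma_{sw'}$ are zero. Eliminating $s$ and $s'$ therefore gives
$$\partial_w\partial_{w'}G_x=\frac{\Gamma_{ws}\,\Gamma_{ss'}\,\Gamma_{s'w'}}{\Gamma_{ss}\Gamma_{s's'}-\Gamma_{ss'}^2}.$$
The factor $\Gamma_{ss'}=\eta^2k'(s_x)k'(s'_x)\,\partial_v\partial_{v'}U_x$ is nonzero by (4).

Next, $\Gamma_{ws}=-\eta h'(s_x)K_{uw}(u_x,\nu)$. By (i) and (5), the function $K_w(\cdot,\nu)$ takes the same value at the distinct points $u_+$ and $u_-$. So $K_{uw}(\cdot,\nu)$ has a zero strictly between them. It is strictly monotone because $K_{uuw}\ne0$, and is therefore nonzero at $u_+$ and $u_-$. Hence $\Gamma_{ws}\ne0$. By symmetry, $\Gamma_{s'w'}\ne0$. ∎

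We call the gadget with angles $(\omega_0,\omega_0,0)$ *balanced*. The angles of all our gadgets will be within $\eta$ of these.

**Placing the links.** Suppose the angles of the gadgets have been chosen. We mark the functions of $g_j$ by a superscript $j$. Let $P_0=T_n=E'(\nu)$, and for $1\le j\le n$ let
$$T_{j-1}=\partial_w\bar G^j(\nu,\nu),\qquad P_j=\partial_{w'}\bar G^j(\nu,\nu).$$
By (5), these last two values are $7/2+O(\eta)$. We define $t_j^*$ as the minimizer of $\ell+\eta(P_jh+T_jk)$ on $I$.

Suppose a tight path crosses link $j$ with parameter $t_j=t_j^*+z_j$. Its deviations before and after the link are
$$w_j^-=\nu+\eta\big(h(t_j)-h(t_j^*)\big),\qquad w_j^+=\nu+\eta\big(k(t_j)-k(t_j^*)\big).$$
The shortest tight path with signs $x\in\{-1,1\}^n$ and *displacements* $z=(z_0,\dots,z_n)$ thus has length
$$\Lambda_x(z)=E(w_0^-)+\sum_{j=0}^n\ell(t_j)+\sum_{j=1}^n\big(\bar G^j+x_j\Delta^j\big)(w_{j-1}^+,w_j^-)+E(w_n^+). \tag{7}$$
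By the choice of $t_j^*$, the part of (7) that does not involve $x$ has gradient zero at $z=0$.

The Hessian of $\Lambda_x$ is tridiagonal. For all parameters $t_j\in I$, its diagonal entries are $2\eta(P_j+T_j)+O(\eta^2)$, which lies in $[8\eta,16\eta]$. Its other entries are $O(\eta^2)$. So all its eigenvalues are at least $\eta$.

**The balanced instance.** First let all gadgets be balanced, and write $t_j^\circ$ for the resulting values $t_j^*$. By Lemma 6(i), the Hessian $H$ of $\Lambda_x$ at $z=0$ does not depend on $x$. Its off-diagonal entries are
$$H_{j-1,j}=\eta^2\,k'(t_{j-1}^\circ)\,h'(t_j^\circ)\,\partial_w\partial_{w'}\bar G(\nu,\nu).$$
They are nonzero by Lemma 6(iii). They take at most three values, which do not depend on $n$.

Define $\lambda_n=H_{nn}/2-\eta$ and, for $j=n,\dots,1$,
$$\rho_j=-\frac{H_{j-1,j}}{2\lambda_j},\qquad \lambda_{j-1}=\frac{H_{j-1,j-1}}2-\lambda_j\rho_j^2 .$$
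By induction, $\lambda_j\in[\eta,8\eta]$ and $\rho_j=O(\eta)$. Hence $\rho\le|\rho_j|\le1$ for a rational $\rho>0$ that depends only on $\eta$. Comparing coefficients shows
$$\tfrac12z^{\mathsf T}Hz=\lambda_0z_0^2+\sum_{j=1}^n\lambda_j(z_j-\rho_jz_{j-1})^2+\eta z_n^2. \tag{8}$$
Thus a balanced gadget prefers to pass a displacement on with the factor $\rho_j$. Let $r_0=1$ and $r_j=\rho_1\cdots\rho_j$.

**Writing the input into the gadgets.** Let $\mu_j=\alpha r_jm_j$. We choose $(\omega_j,\omega'_j,\beta_j)$ near the balanced angles such that, at $(\nu,\nu)$,
$$\Delta^j=0,\qquad \Delta^j_w=\frac{2\lambda_j\rho_j\mu_j}{\eta\,k'(t_{j-1}^\circ)},\qquad \Delta^j_{w'}=-\frac{2\lambda_j\mu_j}{\eta\,h'(t_j^\circ)}. \tag{9}$$
By Lemma 6(ii), this is possible when $\alpha M$ is below a constant. We then place the links for these gadgets as described above. This completes the definition of the instance.

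By (9), the value $\Lambda_x(0)$ does not depend on $x$. We set
$$\Lambda^*=\Lambda_x(0)-\sum_{j=1}^n\lambda_j\mu_j^2,\qquad \zeta=\frac{\eta\,\alpha^2\rho^{2n}}{(n+2)^2}.$$

**Lemma 7.** *Let $\alpha=2^{-C(n+\lceil\log_2M\rceil)}$ for a sufficiently large integer constant $C$. If the PARTITION instance has a solution, some tight path has length at most $\Lambda^*+\zeta/10$. Otherwise every tight path has length at least $\Lambda^*+9\zeta/10$.*

*Proof.* Let $\delta=\alpha M$. In this proof, constants may depend on $\eta$. We compare $\Lambda_x$ with $\Lambda^*+Q_x$, where
$$Q_x(z)=\lambda_0z_0^2+\sum_{j=1}^n\lambda_j(z_j-\rho_jz_{j-1}-x_j\mu_j)^2+\eta z_n^2 .$$
By the inverse function theorem, the angles of each gadget are within $O(\delta)$ of the balanced ones. Consequently $t_j^*=t_j^\circ+O(\delta)$. At $z=0$, the two functions compare as follows.

- Their values are equal.
- Their gradients have entries $O(\delta)$ and differ by $O(\delta^2)$ in each entry. Indeed, by (7) and (9), gadget $g_j$ contributes the linear term $-2x_j\lambda_j\mu_j(z_j-\rho_jz_{j-1})$, up to a factor $1+O(\delta)$ in each coefficient.
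- Their Hessians are tridiagonal and, by (8), differ by $O(\delta)$ in each entry.

Both functions are strongly convex with constant modulus. So both attain their minimum in a ball $\|z\|_2=O(\sqrt n\,\delta)$, on which all $t_j$ lie in $I$. Each term of (7) involves at most two displacements and has bounded third derivatives. Taylor's theorem on this ball gives
$$\min\Lambda_x=\Lambda^*+\min Q_x+O(n^2\delta^3).$$
The error is $O(n^2M^3\alpha^3)$, which is at most $\zeta/10$ if $C$ is large enough.

Suppose $\sum_jx_jm_j=0$. Let the displacements be the scaled partial sums,
$$z_j=\alpha r_j\sum_{l\le j}x_lm_l .$$
Then every square in $Q_x$ is zero, which proves the first claim.

Now suppose $\sum_jx_jm_j\ne0$. For every $z$ we have the telescoping identity
$$z_0+\sum_{j=1}^n\frac{z_j-\rho_jz_{j-1}-x_j\mu_j}{r_j}-\frac{z_n}{r_n}=-\alpha\sum_{j=1}^nx_jm_j .$$
The right side has absolute value at least $\alpha$, and $|r_j|\ge\rho^n$. So one of the $n+2$ expressions that are squared in $Q_x$ has absolute value at least $\alpha\rho^n/(n+2)$. Hence $Q_x\ge\zeta$. If there is no solution, this holds for every $x$. ∎

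### 3.3 Correctness for general paths

By Observation 1(a), a path crosses a lever with length either $\eta+O(\eta^3)$ or at least $2\pi-O(\eta)$. We call the lever *short* in the first case and *long* in the second. On a short lever, all headings are within $O(\eta)$ of the direction of the chord. All offsets and all angles $\beta_j$ are $O(\eta)$. So the deviations next to a short lever are $O(\eta)$.

**Lemma 8.** *For small $\eta$, a shortest path has no long lever.*

*Proof.* Replace the hop across every long lever by its chord. Each replacement saves more than $6$. Then replace the path in every block next to such a lever by a shortest one for the new headings.

All deviations are now $O(\eta)$. By Lemmas 3 and 4, the new excess is less than $1.3$ in an end hop, $2.4$ in a switch and $3.4$ in a coupler. The old excess was nonnegative. In a coupler whose inner lever was short, it was at least $e(\pi/2)>0.5$, by Lemma 4 and Observation 1(b). Such a coupler grows by less than $2.9$.

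Charge the growth of a coupler to its inner lever if that lever was long, and to its link otherwise. Charge the growth of a switch or an end hop to any adjacent long lever. Only long levers are charged. An inner lever pays less than $3.4+2.4=5.8$, and a link pays less than $2\cdot2.9=5.8$. If there was a long lever, the path has therefore become shorter. ∎

**Lemma 9.** *For small $\eta$, a shortest path is tight.*

*Proof.* By Lemma 8, all deviations are $O(\eta)$. So the blocks have lengths $E$, $K$ and $U_{x_j}$, where $x_j$ are the signs of the path.

Fix one lever, and let $u,v$ be its end headings relative to its chord. We may replace its hop by any other short hop and adjust the two adjacent blocks, keeping all signs and all other levers fixed. For a link, the derivatives of the two block lengths with respect to $u$ and $v$ are $P+O(\eta)$ and $T+O(\eta)$, where $P,T\in[1/2,4]$. For an inner lever, the same holds after reflecting the plane, which exchanges LR and RL. The total length is thus
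$$\text{const}+Pu+Tv+O(\eta^2). \tag{10}$$

Parameterize a short hop of length $l$ by $\tau\in[0,1]$ at constant speed. Let $\theta(\tau)$ be its heading and $\kappa(\tau)\in[-1,1]$ its signed curvature. Since $\int_0^1\sin\theta\,d\tau=0$, we have $\int_0^1\theta\,d\tau=O(\eta^3)$. Let $\sigma=P/(P+T)\in[1/9,8/9]$. Integration by parts gives
$$Pu+Tv=(P+T)\Big(\int_0^1\theta\,d\tau+l\int_0^1(\tau-\sigma)\kappa\,d\tau\Big).$$
The LR path with parameter $\sigma$ has curvature $\kappa^*=\operatorname{sgn}(\sigma-\tau)$. The hop of the shortest path is at least as good as this one. So (10) implies
$$\int_0^1|\tau-\sigma|\,|\kappa-\kappa^*|\,d\tau=\int_0^1(\tau-\sigma)(\kappa-\kappa^*)\,d\tau=O(\eta).$$

Being short, the hop has type CSC, so $\kappa$ takes values in $\{-1,0,1\}$. Hence $\kappa=\kappa^*$ outside a set of measure $O(\sqrt\eta)$. The hop therefore has type LSR, and its arcs make up fractions $\sigma+O(\sqrt\eta)$ and $1-\sigma+O(\sqrt\eta)$ of its length.

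Suppose its straight segment has positive length. Then the two turning circles are disjoint, and the LSR path persists and varies smoothly under small changes of $u$. By Observation 1(c), the derivative of its length with respect to $u$ is $y(u-\psi)=O(\eta^2)$. The derivative of the total length is then $P+O(\eta)>0$, which contradicts optimality. So the hop has type LR, and its parameter lies in $I$. ∎

### 3.4 Size of the construction

We now fix $\eta$ small enough for all statements above. None of the requirements depends on the input.

**Lemma 10.** *In polynomial time we can compute $\Lambda^*$ within $\zeta/10$, together with distinct rational points whose shortest path length is within $\zeta/10$ of that of the exact instance. The points have $O(n+\log M)$ bits each and lie in a disk of constant radius. Consecutive points are at distance at least $\eta/2$.*

*Proof.* We begin with the rounding. Suppose every chord length, every angle between consecutive chords, and every prescribed heading changes by at most $\varepsilon\le\eta^2$. The formulas for $E$, $U_x$, $K$ and the levers are analytic in these data as well. The proofs of Lemmas 8 and 9 use only estimates that survive such a change.

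The shortest length is thus still a minimum over the signs and over $3n+1$ lever parameters in $I$. The function being minimized is a sum of $O(n)$ terms, each of which changes by $O(\varepsilon)$. So the shortest length changes by $O(n\varepsilon)$. Since $\zeta=2^{-O(n+\log M)}$, it suffices to compute the points to $O(n+\log M)$ bits. This precision also leaves room to make them distinct.

Call an analytic function *tractable* near a point if it can be evaluated there to $q$ bits in time polynomial in $q$. Elementary functions with algebraic constants are tractable. Compositions of tractable functions are tractable, and so are their partial derivatives, by difference quotients. The same holds for the solution $Y(X)$ of a tractable system $\Psi(X,Y)=0$ near a zero with invertible Jacobian in $Y$. Indeed, let $W$ be a fixed rational approximation of the inverse Jacobian. Then $Y\mapsto Y-W\Psi(X,Y)$ is a contraction near the zero, and we iterate it from a fixed rational starting point.

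A constant number of these operations yields $\omega_0$, $\nu$, $t_j^\circ$ and the entries of $H$. The same is true of the solution of (9) as a function of its right-hand sides, of the resulting $t_j^*$, and of the terms of (7) at $z=0$. We need these functions only within distance $O(\alpha M)$ of finitely many fixed points. The recursion for $\lambda_j,\rho_j,r_j$ divides only by numbers bounded away from zero, so it loses $O(1)$ bits per step. The coordinates are sums of $O(n)$ chords with known lengths and directions. The whole computation therefore takes polynomial time.

It remains to bound the diameter. A balanced gadget is its own reverse and has four distinct points. Reversing an LR path shows $h(s)=k(1-s)$ and $\ell(s)=\ell(1-s)$. Since $P_j=T_j$ for $0<j<n$ in the balanced instance, these links have $t_j^\circ=1/2$ and equal offsets at both ends. Hence, for $1\le j\le n-2$, link $j+1$ retraces link $j$, and $g_{j+2}$ coincides with $g_j$.

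The balanced instance thus has at most twelve distinct points, connected by chords of constant length. The actual instance differs from it by $O(\alpha M)$ in each angle. This moves each point by $O(n^2\alpha M)$, which is at most $1$ for large $C$. ∎

### 3.5 Main result

By Lemmas 7, 9 and 10, the shortest path through the rational points has length at most $\Lambda^*+\zeta/5$ if the PARTITION instance has a solution. Otherwise its length is at least $\Lambda^*+4\zeta/5$. Any rational number within $\zeta/10$ of $\Lambda^*+\zeta/2$ separates the two cases.

**Theorem 11.** *It is NP-hard to decide whether a given sequence of rational points in the plane can be visited in order by a path of curvature at most one and of at most a given length. This holds with free and with prescribed end headings. It holds even if the points are distinct and lie in a disk of constant radius, and consecutive points are at least a positive constant apart.*

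**Corollary 12.** *Consider approximating the shortest length through $N$ ordered points within a factor $1+\varepsilon$. Unless P = NP, this cannot be done in time polynomial in the input size and $\log(1/\varepsilon)$. Unless the Exponential Time Hypothesis fails, it cannot be done in time $2^{o(N+\log(1/\varepsilon))}$ times a polynomial in the input size.*

*Proof.* Our instances have $N=7n+4$ points and shortest length $O(n)$. So some $\varepsilon=2^{-O(n+\log M)}$ separates the two cases, which gives the first claim.

For the second, the standard reductions turn a 3-SAT formula with $q$ variables and clauses into a PARTITION instance with $n+\log M=O(q)$. The stated running time would decide such formulas in time $2^{o(q)}$. By the sparsification lemma [6], this contradicts the Exponential Time Hypothesis. ∎

## 4 Conclusions

Choosing the headings at an ordered list of waypoints is NP-hard on its own, although each heading interacts only with its two neighbors. The proof rests on a seven-point gadget with two routes whose lengths agree to second order.

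**Precision.** The reduction uses coordinates with $O(n+\log M)$ bits and has an exponentially small gap. It establishes weak NP-hardness, and it does not exclude approximation in time polynomial in $N$ and $1/\varepsilon$.

**Separated waypoints.** The levers have constant length, but this constant is small compared to the turning radius. The construction therefore does not apply to the well-separated sequences studied in [5] and [12].

**Other vehicles.** Lemma 8 relies on the cost of a loop. For a car that can also drive backwards, a lever constrains the heading much less, and a different mechanism would be needed.

## References

[1] M. Buchin, A. Driemel, and B. Speckmann. Computing the Fréchet distance with shortcuts is NP-hard. In *Proc. 30th Symposium on Computational Geometry*, 2014. arXiv:1307.2097.

[2] J. Canny and J. Reif. New lower bound techniques for robot motion planning problems. In *Proc. 28th Symposium on Foundations of Computer Science*, pages 49–60, 1987.

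[3] L. E. Dubins. On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents. *American Journal of Mathematics*, 79(3):497–516, 1957.

[4] M. Frego, P. Bevilacqua, E. Saccon, L. Palopoli, and D. Fontanelli. An iterative dynamic programming approach to the multipoint Markov-Dubins problem. *IEEE Robotics and Automation Letters*, 5(2), 2020.

[5] X. Goaoc, H.-S. Kim, and S. Lazard. Bounded-curvature shortest paths through a sequence of points using convex optimization. *SIAM Journal on Computing*, 42(2):662–684, 2013.

[6] R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences*, 63(4):512–530, 2001.

[7] C. Y. Kaya. Markov–Dubins interpolating curves. *Computational Optimization and Applications*, 73, 2019. arXiv:1801.06325.

[8] H.-S. Kim and O. Cheong. The cost of bounded curvature. *Computational Geometry*, 46(6):648–672, 2013.

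[9] D. Kirkpatrick, I. Kostitsyna, and V. Polishchuk. Hardness results for two-dimensional curvature-constrained motion planning. In *Proc. 23rd Canadian Conference on Computational Geometry*, 2011.

[10] J. Le Ny, E. Feron, and E. Frazzoli. On the Dubins traveling salesman problem. *IEEE Transactions on Automatic Control*, 57(1):265–270, 2012.

[11] J.-H. Lee, O. Cheong, W.-C. Kwon, S. Y. Shin, and K.-Y. Chwa. Approximation of curvature-constrained shortest paths through a sequence of points. In *Proc. 8th European Symposium on Algorithms*, pages 314–325, 2000.

[12] S. Rathinam and P. Khargonekar. An approximation algorithm for a shortest Dubins path problem. arXiv:1604.05064, 2016.

[13] J. Reif and H. Wang. The complexity of the two dimensional curvature-constrained shortest-path problem. In *Proc. 3rd Workshop on the Algorithmic Foundations of Robotics*, pages 49–57, 1998.
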